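\documentclass[twoside]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ct}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf 1}

\title{Peeling versus Halfspaces:\\ Hierarchical Clustering is Hard to Approximate within 0.86}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
The Moseley--Wang objective rewards a hierarchical clustering for keeping similar points together until deep in the tree. Successive algorithms raised its approximation ratio from $1/3$ to $.585$. The known limit, under the \textsc{Small Set Expansion} hypothesis, was only $1-\eps$ for an unspecified $\eps>0$.
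Under the same hypothesis, we prove that a $.86$ approximation is NP-hard, even for 0-1 similarities forming a regular bipartite graph.
The reduction also gives $.914$ hardness for \textsc{Max-Uncut Bisection}, the subroutine behind the $.585$ algorithm, for which $.8776$ is achievable.
The proof compares a tree built by min-hashing with an isoperimetric bound that holds for all hierarchies on a graph whose sets expand as they do in Gaussian space.
\end{abstract}

\section{Introduction}

Hierarchical Clustering (HC) organizes $n$ data points as the leaves of a rooted tree, so that one structure describes the data at every scale. Dasgupta~\cite{D16} made it an optimization problem. Given similarities $w_{ij}\ge0$, he asked to minimize $\sum_{i<j}w_{ij}|\ct(i,j)|$, where $\ct(i,j)$ is the smallest cluster of the tree $\ct$ containing $i$ and $j$. This cost has an $O(\sqrt{\log n})$ approximation, and it has no constant approximation under the \textsc{Small Set Expansion} (\textsc{SSE}) hypothesis~\cite{CC17,RP16}. Moseley and Wang~\cite{MW17} proposed the complementary objective, which has the same optimal trees but admits constant factors.

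\begin{definition}[HC Objective~\cite{MW17}]
The goal is to find a tree $\ct$ maximizing
\begin{equation}\label{eq:obj}
\mathcal F^+(\ct)=\sum_{i<j}w_{ij}\bigl(n-|\ct(i,j)|\bigr).\tag{*}
\end{equation}
\end{definition}

The central question about \eqref{eq:obj} is how large the constant can be. \textsc{Average-Linkage} achieves $1/3$~\cite{MW17}, and semidefinite programming gave $.336$~\cite{CCN19}. Ahmadian et al.~\cite{ACE19} reached $.4246$ by choosing the top split with \textsc{Max-Uncut Bisection}. Alon, Azar and Vainstein~\cite{AAV20} then showed that a $\lambda$-approximation for that subroutine yields $\frac23\lambda$ for HC, which is $.585$ for the best known $\lambda$.

Much less is known about limits. Ahmadian et al.\ proved that, under \textsc{SSE}, some ratio $1-\eps$ is NP-hard. Their argument examines one balanced cut of a nearly perfectly clusterable graph and gives no value for $\eps$. It leaves open whether, for example, a $.999$ approximation exists.

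\medskip
\noindent{\bf Contributions:} We show that under \textsc{SSE} it is NP-hard to approximate \eqref{eq:obj} within $.86$ (Theorem~\ref{thm:main}). To our knowledge this is the first explicit hardness constant for the problem. It removes a third of the interval $[.585,1)$ in which the best ratio could lie. Our instances are far from perfectly clusterable, and the analysis charges a loss at every level of the tree.

We also show that \textsc{Max-Uncut Bisection} is NP-hard to approximate within $.914$ under \textsc{SSE} (Theorem~\ref{thm:uncut}). This is within $.04$ of the known algorithm. It also means that no improvement of the subroutine can raise the guarantee $\frac23\lambda$ to $.61$.

We do not determine the exact threshold for either problem, and we give no new algorithm. Table~\ref{tab:result} shows the resulting picture.

\begin{table}[!ht]
\centering
\begin{tabular}{|l||c|c|c|}
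\cline{2-4}
\multicolumn{1}{c|}{} & Approximation & Earlier \textsc{SSE} hardness & This paper\\ \hline
HC objective \eqref{eq:obj} & $.585$~\cite{AAV20} & $1-\eps$~\cite{ACE19} & {\bf .86}\\ \hline
\textsc{Max-Uncut Bisection} & $.8776$~\cite{ABG13,WDX15} & $1-\eps$~\cite{RST12} & {\bf .914}\\ \hline
\end{tabular}
\caption{\label{tab:result}Algorithms and hardness of approximation.}
\end{table}

\noindent{\bf Further Related Work:}
The closest work is that of Raghavendra, Steurer and Tulsiani~\cite{RST12}. Like~\cite{ACE19}, we start from their theorem. The idea of passing to randomly permuted tuples of vertices comes from~\cite{RS10,RST12}, and the Gaussian form of the NO case comes from~\cite{RST12}. Their guarantees are asymptotic in a small noise rate. We need a fixed large noise rate, and we need a good tree in the YES case. Our tree uses Broder's min-hash~\cite{B97}. Our soundness proof uses the inductive proof of Majority is Stablest by De, Mossel and Neeman~\cite{DMN13}, a discrete form of Borell's inequality~\cite{B85}. The peeling analysis, the martingale estimate for symmetric functions, and the bound over all trees are the new steps.

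Hardness under global size constraints is poorly understood in general. Raghavendra and Tan~\cite{RT12} gave dictatorship tests for such problems. Ghoshal and Lee~\cite{GL23} turned integrality gaps into \textsc{SSE} hardness, but with losses that are too large for questions about precise constants; see~\cite{BHPZ25}. Recent preprints prove the Unique Games Conjecture~\cite{OAI1} and the NP-hardness of every constant approximation for uniform \textsc{Sparsest Cut}~\cite{OAI2}. We do not use them, and as far as we know \textsc{SSE} remains open.

\medskip
\noindent{\bf Organization:} Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:main} proves the hardness of HC, Section~\ref{sec:uncut} treats \textsc{Max-Uncut Bisection}, and Section~\ref{sec:conclusion} discusses the remaining gap.

\section{Preliminaries}\label{sec:prelim}

Finite sets carry the uniform probability measure $\mu$, and inner products and norms refer to it. We identify a regular graph $G$ with its random walk operator. Thus $G(S,S)=\langle\one_S,G\one_S\rangle$ is the fraction of edges with both ends in $S$.

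For a tree $\ct$ we write $\val(\ct)=\mathcal F^+(\ct)/(n\sum_{i<j}w_{ij})$. In an unweighted graph this is the average of $1-\mu(\ct(i,j))$ over the edges $ij$. Refining a tree cannot lower its value, so it is enough to bound binary trees.

\textsc{Max-Uncut Bisection}: split the vertices into two equal halves so that the number of edges inside the halves is as large as possible.

\textsc{Gaussian stability}: Let $\Phi$ be the standard normal distribution function, and let $X,Y$ be standard normal variables with correlation $\rho\in(0,1)$. Put
\[
J_\rho(s,t)=\Pr[X\le\Phi^{-1}(s),\ Y\le\Phi^{-1}(t)],\qquad \Gamma_\rho(t)=J_\rho(t,t).
\]
The following properties are standard. The integral formula is Owen's~\cite{O56}, and the power bound follows from Gaussian hypercontractivity.

\begin{fact}\label{fact:gauss}
Let $\kappa=\sqrt{(1-\rho)/(1+\rho)}$ and $z=\Phi^{-1}(t)$. Then $J_\rho(s,t)\ge st$, $\Gamma_\rho(t)\le t^{2/(1+\rho)}$, $\Gamma_\rho(\frac12)=\frac12-\frac{\arccos\rho}{2\pi}$, and
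\[
\Gamma_\rho'(t)=2\Phi(\kappa z),\qquad
\Gamma_\rho(t)=t-\frac1\pi\int_0^\kappa\frac{e^{-z^2(1+x^2)/2}}{1+x^2}\,dx .
\]
\end{fact}

For a finite set $V$, a pair $A,A'\in V^R$ is \emph{$\rho$-correlated} if $A$ is uniform and each coordinate of $A'$, independently, is copied from $A$ with probability $\rho$ and is resampled uniformly otherwise. The \emph{martingale differences} of $f:V^R\to\mathbb R$ are $d_t=\E[f\mid A_1,\dots,A_t]-\E[f\mid A_1,\dots,A_{t-1}]$.

\begin{theorem}[Tensorization theorem of~\cite{DMN13}]\label{thm:dmn}
For $\rho\in(0,1)$ and $\xi\in(0,\frac12)$ there is a constant $L=L(\rho,\xi)$ such that for all $V$, $R$ and $f:V^R\to[\xi,1-\xi]$,
\[
\E\,J_\rho\bigl(f(A),f(A')\bigr)\le\Gamma_\rho(\E f)+L\sum_{t=1}^R\E|d_t|^3 ,
\]
where $A,A'$ are $\rho$-correlated.
\end{theorem}

\textsc{Small Set Expansion}: The hypothesis~\cite{RS10} says that for every $\eta>0$ there is $\delta>0$ for which it is NP-hard to tell whether a regular graph has a set of measure $\delta$ with $G(S,S)\ge(1-\eta)\delta$, or all such sets have $G(S,S)\le\eta\delta$. We use it only through the next theorem, which we take in the form for regular graphs recorded in~\cite[Theorem 4.2]{ACE19}.

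\begin{theorem}[\cite{RST12}]\label{thm:rst}
Assume \textsc{SSE}. For every sufficiently small $\eps>0$, every $q\in\mathbb N$ and every $\gamma>0$, it is NP-hard to distinguish the following cases for a regular graph $G=(V,E)$.
\begin{itemize}
\item YES: $V$ has a partition $S_1,\dots,S_q$ with $\mu(S_k)=1/q$ and $G(S_k,S_k)\ge(1-2\eps)/q$ for all $k$.
\item NO: every $S\subseteq V$ has $G(S,S)\le\Gamma_{1-\eps/2}(\mu(S))+\gamma$.
\end{itemize}
\end{theorem}

The original statement has $\eps+o(\eps)$ in place of $2\eps$. By Fact~\ref{fact:gauss}, the NO case implies
\begin{equation}\label{eq:no}
G(S,S)\le\mu(S)^{1+\eps/4}+\gamma\qquad\text{for all }S\subseteq V .
\end{equation}

\section{0.86 hardness for HC}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume \textsc{SSE}. For every $\zeta>0$ it is NP-hard to distinguish, for a simple regular bipartite graph with 0-1 similarities, whether some tree has value at least $\frac79-\zeta$ or all trees have value at most $.6683+\zeta$. In particular, it is NP-hard to approximate \eqref{eq:obj} within a factor of $.86$.
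\end{theorem}

\noindent{\bf Remark:} The reduction has a parameter $\rho$. It is analyzed for every rational $\rho\in(0,1)$, and the theorem uses $\rho=3/4$.

\subsection{Overview of the proof}

\paragraph{Step 1:} From a graph $G$ as in Theorem~\ref{thm:rst} we build a graph $H$ on tuples of $R$ vertices. Adjacent tuples share about a $\rho$ fraction of their entries, up to a short walk in $G$ and a reordering.

\paragraph{Step 2:} In the YES case we peel off the tuples that meet $S_1$, then the remaining tuples that meet $S_2$, and so on. An edge either survives into a tiny cluster or is cut after some of the graph has already been removed. Together these give value $\frac{1+\rho}{3-\rho}$ (Proposition~\ref{prop:yes}).

\paragraph{Step 3:} In the NO case, the reordering prevents a cluster from relying on one position of the tuple. The walk in $G$ prevents it from relying on rare entries. Hence no set keeps noticeably more edges than a Gaussian halfspace of the same measure (Proposition~\ref{prop:no}).

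\paragraph{Step 4:} We write the value of a tree as a weighted sum over its clusters and apply Step 3 to all of them (Proposition~\ref{prop:tree}). A potential function then bounds this sum for every tree shape (Lemmas~\ref{lem:gamma} and~\ref{lem:split}).

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a rational $\rho\in(0,1)$, a small rational $\eps>0$, an accuracy $\eta\in(0,1)$ and an integer $R$. Let $P$ be the walk on $V$ that follows a random edge of $G$ with probability $1-\eps$ and jumps to a uniform vertex otherwise. Algorithm~\ref{alg:edge} defines a weighted graph $H_0$ on $V^R$.

\begin{algorithm}[h]
\caption{Sampling an edge of $H_0$}\label{alg:edge}
\begin{algorithmic}[1]
\State Draw a $\rho$-correlated pair $A,A'\in V^R$.
\State Apply an independent step of $P$ to each coordinate of $A$ and of $A'$, obtaining $B$ and $B'$.
\State Reorder $B$ and $B'$ by independent uniform permutations and output the resulting pair.
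\end{algorithmic}
\end{algorithm}

Let $\Pi$ be the operator that averages over permutations of the coordinates, and let $N$ be the $\rho$-correlation operator on $V^R$. The walk operator of $H_0$ is $\Pi P^{\otimes R}NP^{\otimes R}\Pi$. It is symmetric and doubly stochastic, and it is positive semidefinite because $N$ is. As $\rho,\eps,R$ are constants, its entries have the form $w_{xy}/M$ with integers $w_{xy}$ and $M$ polynomial in the size of $G$.

To remove the weights, take a prime $p\ge\max\{M,4/\eta^2\}$ of polynomial size. The graph $H$ has vertex set $\{0,1\}\times V^R\times\mathbb F_p^2$, and
\[
(0,x,a,b)\sim(1,y,a',b')\quad\Longleftrightarrow\quad b+b'-aa'\in\{0,1,\dots,w_{xy}-1\}\subseteq\mathbb F_p .
\]
It is simple, bipartite and $pM$-regular, and it can be built in polynomial time. For a uniform edge of $H$, the pair $(x,y)$ is distributed as the output of Algorithm~\ref{alg:edge}.

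\begin{proposition}\label{prop:yes}
In the YES case, $H$ has a tree of value at least $\frac{1+\rho}{3-\rho}-12\eps-\frac Rq$.
\end{proposition}

\begin{proof}
Let $\ell(v)$ be the index of the part containing $v\in V$, and let $m(x)=\min_t\ell(x_t)$ for $x\in V^R$. Give each vertex $(i,x,a,b)$ of $H$ the label $m(x)$. Then
\[
\mu\{m\ge k\}=\Bigl(1-\frac{k-1}q\Bigr)^R,\qquad \mu\{m=k\}\le\frac Rq .
\]
For $k=1,\dots,q-1$, the tree splits the cluster $\{m\ge k\}$ into $\{m=k\}$ and $\{m>k\}$. Each class $\{m=k\}$ gets an arbitrary subtree.

We first account for the walk. Condition on $\ell(A_1),\dots,\ell(A_R)$ and let $t$ be the first position attaining $m(A)$. Then $A_t$ is uniform in its part, so a step of $P$ leaves that part with probability at most $3\eps$. Therefore $\Pr[m(B)>m(A)]\le3\eps$. The pairs $(A,B)$ and $(B,A)$ have the same law, so $\Pr[m(B)\ne m(A)]\le6\eps$. The same holds for $A'$ and $B'$, and reordering does not change $m$. Hence
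\begin{equation}\label{eq:labels}
\text{the labels of a random edge equal }(m(A),m(A'))\text{ except with probability }12\eps .
\end{equation}

Condition now on the set of resampled positions, and let $Z$ be its size. The indices $\ell(A_t)$ and $\ell(A'_t)$ can be generated as $\lceil qU\rceil$ from $R+Z$ independent uniform variables $U\in[0,1]$. Of these, $R-Z$ are shared by $A$ and $A'$, and $2Z$ belong to only one of them. Let $X$ be their minimum.

If $X$ is attained by a shared variable, the two labels agree, and the smallest cluster containing the edge has measure at most $R/q$. Otherwise that cluster lies in $\{m\ge\lceil qX\rceil\}$, which has measure at most $(1-X)^R+R/q$. The second case has probability $\frac{2Z}{R+Z}$ and is independent of the value of $X$. Moreover $\E(1-X)^R=\frac{R+Z}{2R+Z}$. So
\[
1-\val(\ct)\le\E\,\frac{2Z}{2R+Z}+\frac Rq+12\eps\le\frac{2(1-\rho)}{3-\rho}+\frac Rq+12\eps ,
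\]
where the last step is Jensen's inequality with $\E Z=(1-\rho)R$.
\end{proof}

For the NO case, we first show that $G$ flattens bounded functions of small norm.

\begin{lemma}\label{lem:smooth}
For every $\tau\in(0,1)$ there is $K=K(\tau,\eps)$ with the following property. If $G$ satisfies \eqref{eq:no} and $u:V\to[-1,1]$ has $\|u\|^2\le1/K$, then $\E|Gu|^3\le9\tau\|u\|^2+4\gamma$.
\end{lemma}

\begin{proof}
Let $S=\{|u|>\tau\}$, so that $\mu(S)\le\|u\|^2/\tau^2$. Put $u_0=u\one_{V\setminus S}$. We have $|Gu|\le|Gu_0|+G\one_S$, with $|Gu_0|\le\tau$ and $\|Gu_0\|\le\|u\|$. Hence
\[
\E|Gu|^3\le4\tau\|u\|^2+4\|G\one_S\|^2 .
\]
Let $S'=\{G\one_S>\tau^3\}$. Markov's inequality gives $\mu(S')\le\mu(S)/\tau^3$, so $\mu(S\cup S')\le2\|u\|^2/\tau^5$. Applying \eqref{eq:no} to $S\cup S'$,
\[
\|G\one_S\|^2\le\tau^3\mu(S)+\langle\one_{S'},G\one_S\rangle\le\tau\|u\|^2+\bigl(2\|u\|^2/\tau^5\bigr)^{1+\eps/4}+\gamma .
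\]
It remains to choose $K$ with $4(2/\tau^5)^{1+\eps/4}K^{-\eps/4}\le\tau$.
\end{proof}

\begin{proposition}\label{prop:no}
Given $\rho,\eps,\eta$, one can choose $R$ and $\gamma$, independently of $q$, so that in the NO case every vertex set $S$ of $H$ satisfies $H(S,S)\le\Gamma_\rho(\mu(S))+\eta$.
\end{proposition}

\begin{proof}
\emph{Passing to $H_0$.} Let $F_i(x)$ be the fraction of $\{(i,x)\}\times\mathbb F_p^2$ that lies in $S$, and let $F=(F_0+F_1)/2$. Then $\E F=\mu(S)$. For fixed $x,y$ and a fixed value of $b+b'-aa'$, the edges of $H$ form a point-line incidence graph. It has degree $p$ and second singular value $\sqrt p$. The expander mixing lemma and the positive semidefiniteness of $H_0$ give
\[
H(S,S)\le\langle F_0,H_0F_1\rangle+p^{-1/2}\le\langle F,H_0F\rangle+\eta/2 .
\]
Put $\bar F=\Pi F$ and $f=P^{\otimes R}\bar F$. Both functions are symmetric, take values in $[0,1]$ and have mean $\mu(S)$. Also $\langle F,H_0F\rangle=\E f(A)f(A')$ for $\rho$-correlated $A,A'$.

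Let $\xi=\eta/16$ and apply Theorem~\ref{thm:dmn} to $\xi+(1-2\xi)f$, which is within $\xi$ of $f$ everywhere. Since $st\le J_\rho(s,t)$ and $\Gamma_\rho$ is $2$-Lipschitz,
\begin{equation}\label{eq:third}
\E f(A)f(A')\le\Gamma_\rho(\mu(S))+\frac\eta4+L\sum_{t=1}^R\E|d_t|^3 ,
\end{equation}
where $d_t$ are the martingale differences of $f$. We bound the sum in two ranges, using $\tau$ and $K$ from Lemma~\ref{lem:smooth}.

\emph{Positions $t\le R-K$.} Let $D_t$ be the martingale differences of $\bar F$. Since $P$ preserves the uniform measure, $d_t=P^{\otimes t}D_t$. For $a\in V^{t-1}$ define $u_a(v)=D_t(a,v)$. This function has mean zero and takes values in $[-1,1]$.

For each fixed $a$, the function $\bar F(a,\cdot)$ is symmetric in its $R-t+1$ arguments and has variance at most $1/4$. Its centered projections onto single coordinates are orthogonal, and each is a copy of $u_a$. Thus $\|u_a\|^2\le\frac1{4(R-t+1)}\le\frac1K$ for \emph{every} $a$. We apply Jensen's inequality in the first $t-1$ coordinates, then the identity $Pu_a=(1-\eps)Gu_a$, and then Lemma~\ref{lem:smooth}:
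\[
\E|d_t|^3\le\E_a\E|Pu_a|^3\le9\tau\|D_t\|^2+4\gamma .
\]
As $\sum_t\|D_t\|^2\le1/4$, these positions contribute at most $3\tau+4\gamma R$ in total.

\emph{Positions $t>R-K$.} Let $f=\sum_{I\subseteq[R]}f_I$ be the orthogonal (Efron--Stein) decomposition. On functions of mean zero, $P$ has norm at most $1-\eps$. Hence $\|f_I\|\le(1-\eps)^{|I|}\|\bar F_I\|$. Using $|d_t|\le1$ and the symmetry of $f$,
\[
\E|d_t|^3\le\|d_t\|^2\le\sum_{I\ni t}\|f_I\|^2=\frac1R\sum_I|I|\,\|f_I\|^2\le\frac1R\max_{k\ge1}k(1-\eps)^{2k}\le\frac1{\eps R}.
\]

The sum in \eqref{eq:third} is therefore at most $3\tau+K/(\eps R)+4\gamma R$. Choose $\tau$, then $R>K$, then $\gamma$, so that this is at most $\eta/(4L)$.
\end{proof}

For the rest of this section $\rho=3/4$ and $\Gamma=\Gamma_{3/4}$. A \emph{split} of a binary tree is an internal node. We record it by the measures $(a,b)$ of its two children.

\begin{proposition}\label{prop:tree}
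Let $\delta\in(0,\frac13)$. Suppose that $H$ has more than $1/\delta$ vertices and that $H(S,S)\le\Gamma(\mu(S))+\delta^2$ for all $S$. Then every binary tree satisfies
\[
\val(\ct)\le\sum_{\text{splits }(a,b)}\bigl(b\,\Gamma(a)+a\,\Gamma(b)\bigr)+2\delta+(3\delta)^{1/7}.
\]
\end{proposition}

\begin{proof}
Below, $C$ ranges over the clusters other than the root, and $C'$ is the sibling of $C$. The vertices outside $\ct(i,j)$ are partitioned by the sets $C'$ with $i,j\in C$. Hence
\[
\val(\ct)=\sum_C\mu(C')\,H(C,C).
\]
Similarly, $\sum_{C\ni i}\mu(C')\le1$ for every vertex $i$, and averaging over $i$ gives $\sum_C\mu(C)\mu(C')\le1$.

If $\mu(C)\ge\delta$, then $H(C,C)\le\Gamma(\mu(C))+\delta\mu(C)$. These clusters contribute at most $\sum_C\mu(C')\Gamma(\mu(C))+\delta$, and this last sum is the sum over splits in the statement.

The maximal clusters of measure below $\delta$ partition the vertices. Merge them greedily into groups with measures in $[\delta,3\delta)$. An edge collects at most $1$ from all clusters of measure below $\delta$, and it collects nothing unless both ends lie in one group. By Fact~\ref{fact:gauss}, the fraction of such edges is at most
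\[
\sum_{\text{groups }Q}\bigl(\mu(Q)^{8/7}+\delta^2\bigr)\le(3\delta)^{1/7}+\delta .\qedhere
\]
\end{proof}

It remains to bound the sum over splits. Put $\alpha=.316$ and $\beta=.644$, and write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:gamma}
For all $t\in[0,1]$ we have $\Gamma(t)\le\alpha t+\beta t^{3/2}+.17\,(t-\frac12)_+^2$.
\end{lemma}

\begin{proof}
Let $g(t)=\Gamma(t)-\alpha t-\beta t^{3/2}$ and $z=\Phi^{-1}(t)$. Here $\kappa=1/\sqrt7$, so Fact~\ref{fact:gauss} gives
\[
g''(t)=2\kappa\,e^{3z^2/7}-\tfrac34\beta\,t^{-1/2}.
\]
Thus $g''(t)<0$ exactly when $\frac37z^2+\frac12\log\Phi(z)$ is below a certain constant. This expression is convex in $z$, because $\frac37>\frac14$ and
\[
\log\Phi(z)+\frac{z^2}2=\log\int_{-\infty}^0\frac{e^{-zs-s^2/2}}{\sqrt{2\pi}}\,ds
\]
is convex. Therefore $I=\{t:g''(t)<0\}$ is an interval, and $g$ is convex on each side of it.

We evaluate $g$ at $t=1/4$, where $z=-.67448\ldots$. Under the density proportional to $1/(1+x^2)$ on $[0,\kappa]$, the mean of $1+x^2$ is $\kappa/\arctan\kappa$, and $\arctan\kappa=.361367\ldots$. Jensen's inequality in Owen's formula gives
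\[
\Gamma(\tfrac14)\le\frac14-\frac{\arctan\kappa}\pi\exp\Bigl(-\frac{z^2\kappa}{2\arctan\kappa}\Bigr)<.15934 .
\]
Also $\Gamma'(\frac14)=2\Phi(\kappa z)=.7987\ldots$ and $\Gamma''(\frac14)=.918\ldots$. Consequently
\[
g(\tfrac14)<-.00016,\qquad |g'(\tfrac14)|<.0003,\qquad g''(\tfrac14)<0 .
\]
So $\frac14\in I$, and the tangent to $g$ at $\frac14$ is negative on $[0,\frac12]$. By concavity, $g<0$ on $I\cap[0,\frac12]$. We also have $g(0)=0$ and $g(\frac12)=-.00071\ldots$. Convexity outside $I$ now gives $g\le0$ on all of $[0,\frac12]$.

For $t\ge\frac12$, let $\Lambda$ be the tangent to $g$ at $\frac12$. Since $g'(\frac12)=.00093\ldots$, we have $-.001<\Lambda<0$ on $[\frac12,1]$. On this interval $g''$ is increasing, and hence so is $(g(t)-\Lambda(t))/(t-\frac12)^2$. At $t=1$ this ratio equals $4(.04-\Lambda(1))<.17$. Therefore $g(t)\le.17(t-\frac12)^2$.
\end{proof}

\begin{lemma}\label{lem:split}
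Let $c=\frac{\sqrt2}{4-\sqrt2}=.54691\ldots$ and $U(t)=\alpha t^2+\beta c\,t^{5/2}$. If $a,b>0$ and $a+b\le1$, then
\[
b\,\Gamma(a)+a\,\Gamma(b)\le U(a+b)-U(a)-U(b).
\]
\end{lemma}

\begin{proof}
Assume $a\ge b$, so that $b\le\frac12$. Put $s=a+b$, $x=a/s$, $y=x-\frac12$ and $u=\sqrt x+\sqrt{1-x}\in(1,\sqrt2]$. By Lemma~\ref{lem:gamma}, the left side is at most
\[
2\alpha ab+\beta ab\sqrt s\;u+.17\,b\,(a-\tfrac12)_+^2 .
\]
With $r=\sqrt{x(1-x)}=(u^2-1)/2$ we have $x^{5/2}+(1-x)^{5/2}=u(1-r-r^2)$. It follows that
\[
\frac{1-x^{5/2}-(1-x)^{5/2}}{x(1-x)}=h(u):=u+\frac2{u+1}+\frac2{(u+1)^2}.
\]
So the right side equals $2\alpha ab+\beta ab\sqrt s\;c\,h(u)$.

The function $h$ is convex, with $c\,h(\sqrt2)=\sqrt2$ and $c\,h'(\sqrt2)=.203\ldots$. Hence $c\,h(u)-u\ge.79(\sqrt2-u)$. Furthermore,
\[
\sqrt2-u=\frac{1-\sqrt{1-4y^2}}{\sqrt2+u}\ge\frac{y^2}{\sqrt2}.
\]
Thus $\beta ab\sqrt s\,(c\,h(u)-u)\ge.35\,ab\sqrt s\,y^2$. This is nonnegative, which settles the case $a\le\frac12$. If $a>\frac12$, then $y\ge(a-\frac12)/s$ and $s\le1$, so it is at least $.175\,b\,(a-\frac12)^2$.
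\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
Sum Lemma~\ref{lem:split} over the splits of a binary tree. The right sides telescope, so the sum in Proposition~\ref{prop:tree} is at most $U(1)=\alpha+\beta c<.6683$.

Given $\zeta$, choose $\delta\in(0,\frac13)$ with $2\delta+(3\delta)^{1/7}\le\zeta$ and put $\eta=\delta^2$. Then $H$ has more than $p>1/\delta$ vertices. Choose a rational $\eps\le\zeta/24$ small enough for Theorem~\ref{thm:rst}. Take $R$ and $\gamma$ from Proposition~\ref{prop:no}, and finally take $q\ge2R/\zeta$.

In the YES case, Proposition~\ref{prop:yes} gives a tree of value at least $\frac79-\zeta$. In the NO case, Propositions~\ref{prop:no} and~\ref{prop:tree} bound the value of every tree by $.6683+\zeta$. The last claim of the theorem follows because $.6683\cdot\frac97<.8593$.
\end{proof}

\section{Hardness of \textsc{Max-Uncut Bisection}}\label{sec:uncut}

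The same graph $H$ gives a gap for a single balanced split.

\begin{theorem}\label{thm:uncut}
Assume \textsc{SSE}. For every rational $\rho\in(0,1)$ and every $\zeta>0$, it is NP-hard to distinguish whether a simple regular graph has a bisection leaving at least a $2^{\rho-1}-\zeta$ fraction of its edges uncut, or every bisection leaves at most a $1-\frac{\arccos\rho}\pi+\zeta$ fraction uncut. In particular, \textsc{Max-Uncut Bisection} is NP-hard to approximate within $.914$.
\end{theorem}

\begin{proof}
In a regular graph the two sides of a bisection contain equally many edges. So a bisection with side $S$ leaves a fraction $2H(S,S)$ uncut.
\begin{itemize}
\item YES: We use the notation of Proposition~\ref{prop:yes}. Let $k$ be the largest integer for which $S=\{m>k\}$ has measure at least $\frac12$. Then $\mu(S)\le\frac12+R/q$. Put $\theta=1-k/q$, so that $\mu(S)=\theta^R$. By \eqref{eq:labels} and Jensen's inequality,
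\[
H(S,S)\ge\E\,\theta^{R+Z}-12\eps\ge\theta^{(2-\rho)R}-12\eps\ge2^{\rho-2}-12\eps .
\]
Removing vertices from $S$ until $\mu(S)=\frac12$ loses at most a $2R/q$ fraction of the edges. The resulting bisection leaves at least $2^{\rho-1}-24\eps-4R/q$ uncut.

\item NO: By Proposition~\ref{prop:no} and Fact~\ref{fact:gauss}, every bisection leaves at most $2\Gamma_\rho(\frac12)+2\eta=1-\frac{\arccos\rho}\pi+2\eta$ uncut.
\end{itemize}
Choose $\eta$ and $\eps$ small, then $R$ and $\gamma$ by Proposition~\ref{prop:no}, and then $q$ large. For $\rho=4/5$ the two values are $.87055\ldots$ and $.79516\ldots$, and their ratio is below $.9135$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Assuming \textsc{SSE} and $\mathrm P\ne\mathrm{NP}$, the best polynomial-time ratio for the Moseley--Wang objective lies between $.585$ and $.86$. For \textsc{Max-Uncut Bisection} it lies between $.8776$ and $.914$. The exact values remain open, as does the question of whether these bounds follow from $\mathrm P\ne\mathrm{NP}$ alone.

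Our HC analysis has one visible source of slack. We compare each cluster separately with a halfspace, although the clusters of one tree cannot all be halfspaces. In Gaussian space with correlation $3/4$, recursive splitting by independent halfspaces has value $\sum_{k\ge1}(\sigma/2)^k\approx.626$, where $\sigma=1-\frac1\pi\arccos\frac34$. Our upper bound is $.6683$. A sharp isoperimetric inequality for Gaussian hierarchies might therefore lower the constant, but at this correlation it cannot take it below $.80$.

\end{document}
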